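\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{The expectation threshold does not predict\\ the outcome of Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $b$-Waiter-Client game on a finite set $X$, Waiter repeatedly offers $b$ new elements and Client keeps one of them. Waiter's aim is to make Client's set satisfy an increasing property $\cF$. Nenadov recently showed that the largest $b$ for which Waiter succeeds lies between $\Omega(1/(q \log |X|))$ and $1/q$, where $q$ is the expectation threshold of $\cF$, and conjectured that the logarithm can be removed. We disprove this conjecture and show that almost the whole logarithm is necessary: there is a property of graphs on $n$ vertices with $q = O(\log\log n / \log n)$ for which Client wins already when $b = 2$. The conjecture also fails, by an unbounded factor, when $b$ is polynomial in $n$. In both cases Client wins with high probability by choosing at random.
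\end{abstract}

\section{Introduction} \label{sec:introduction}

Let $X$ be a finite set with at least two elements, and let $\cF \subseteq 2^X$ be an increasing property which is \emph{non-trivial}, meaning that $\emptyset \notin \cF$ and $X \in \cF$. The \emph{threshold} $p_c(\cF)$ is the value of $p$ for which a random set, containing each element of $X$ independently with probability $p$, belongs to $\cF$ with probability $1/2$. The first moment method bounds it from below. Say that $\cG \subseteq 2^X$ \emph{covers} $\cF$ if every member of $\cF$ contains a member of $\cG$. The \emph{expectation threshold} $q(\cF)$ is the largest $p$ such that some cover $\cG$ satisfies
$$
    \sum_{T \in \cG} p^{|T|} \le 1/2.
$$
Confirming a conjecture of Kahn and Kalai \cite{KK}, Park and Pham \cite{PP} showed that this bound is never far from the truth.

\begin{theorem} \label{thm:PP}
There is a constant $C$ such that $q(\cF) \le p_c(\cF) \le C q(\cF) \log |X|$ for every non-trivial increasing $\cF \subseteq 2^X$.
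\end{theorem}

The standard example for the logarithm is the property of intersecting each of $k$ disjoint blocks of size $m$. Its expectation threshold is at most $1/m$, while for $m \ge \log k$ a random set needs density of order $(\log k)/m$ to hit every block.

Our subject is a counterpart of the random set which was introduced by Beck \cite{Beck} under the name \emph{Picker-Chooser}. In a round of the \emph{$b$-Waiter-Client game} on $X$, Waiter offers $b$ elements which have not been offered before, Client keeps one of them, and the others are discarded. Play stops when fewer than $b$ elements are left, and Waiter wins if Client's set belongs to $\cF$. Decreasing $b$ only helps Waiter, and he wins for $b = 1$. The largest $b$ for which he has a winning strategy is the \emph{threshold bias} $b(\cF)$.

Client ends up with a set of density about $1/b$, so the \emph{probabilistic intuition} suggests comparing $b(\cF)$ with $1/p_c(\cF)$. For the property of containing a fixed graph the two have the same order. This was conjectured by Bednarska-Bzd\c ega, Hefetz, and \L uczak \cite{BHL} and proved by Nenadov \cite{N23}, who asked what can be said about an arbitrary family $\cF$. He recently gave the following answer \cite{N26}.

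\begin{theorem} \label{thm:N}
Every non-trivial increasing $\cF \subseteq 2^X$ satisfies $(128\, p_c(\cF))^{-1} \le b(\cF) < q(\cF)^{-1}$.
\end{theorem}

Together with Theorem \ref{thm:PP} this gives, for an absolute constant $\alpha > 0$,
\begin{equation} \label{eq:window}
    \frac{\alpha}{q(\cF) \log |X|} \le b(\cF) < \frac{1}{q(\cF)}.
\end{equation}
What remains is to decide whether the logarithm belongs in \eqref{eq:window}, and the familiar examples indicate that it does not. Waiter forces Client to hit every block of size $m$ with $b = m$, simply by offering the blocks one at a time. Similarly, the threshold bias for connectivity and for Hamiltonicity on $K_n$ is linear in $n$ \cite{BHKL}, although both thresholds are of order $(\log n)/n$. This led Nenadov \cite{N26} to propose that the expectation threshold determines every Waiter-Client game up to a constant factor.

\begin{conjecture} \label{conj:main}
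There is a constant $\alpha > 0$ such that $b(\cF) \ge \alpha / q(\cF)$ for every non-trivial increasing $\cF$.
\end{conjecture}

We show that Conjecture \ref{conj:main} is false, and that it is the lower bound in \eqref{eq:window} which is essentially best possible. This remains so for \emph{graph properties}, that is, for families of subsets of $E(K_n)$ which are closed under permuting the vertices.

\begin{theorem} \label{thm:unbiased}
There is a constant $C$ such that for every sufficiently large $n$ there is a non-trivial increasing property $\cP$ of graphs on $n$ vertices with
$$
    b(\cP) = 1 \qquad \text{and} \qquad q(\cP) \le \frac{C \log\log n}{\log n}.
$$
\end{theorem}

Hence the logarithm in \eqref{eq:window} cannot be improved by more than a factor of order $\log\log |X|$. In particular, no upper bound on $q(\cF)$ by an absolute constant guarantees that Waiter wins even for $b = 2$.

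The threshold biases met in applications are usually polynomial in the size of the board, and one could hope that the conjecture survives in that range. Our second result rules this out. Here $\log^* n$ is the number of times the binary logarithm has to be applied to $n$ to obtain a number which is at most $1$.

\begin{theorem} \label{thm:biased}
There is a constant $C$ such that for every sufficiently large $n$ and every integer $2 \le b \le n / \log^3 n$ there is a non-trivial increasing property $\cP$ of graphs on $n$ vertices with
$$
    b(\cP) < b \qquad \text{and} \qquad q(\cP) \le \frac{C}{b \log^* n}.
$$
\end{theorem}

By \eqref{eq:window}, such a property has $b(\cP) = \Omega(b / \log n)$, so its threshold bias is indeed large when $b$ is.

The idea behind both examples is to hide the blocks from Waiter. A winning set consists of a short \emph{key} together with one element from each of many blocks, and different keys come with unrelated blocks. Once the key is known, hitting its blocks is easy. The keys, however, form a sparse random hypergraph, and Waiter cannot get one of them without first offering a sizeable portion of the board. By that time, for all but very few keys, some block consists of discarded elements only. This gives Theorem \ref{thm:unbiased}. For Theorem \ref{thm:biased} we repeat the construction inside each block.

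\section{Disproof of Conjecture \ref{conj:main}} \label{sec:proof}

We bound expectation thresholds using a notion due to Talagrand \cite{Talagrand} (see also \cite{FKNP}). A random set $A$ is \emph{$p$-spread} if $\Pr[S \subseteq A] \le p^{|S|}$ for every set $S$, and we call $\cF$ \emph{$p$-spread} if some $p$-spread random set takes all its values in $\cF$. In that case every cover $\cG$ of $\cF$ satisfies $\sum_{T \in \cG} p^{|T|} \ge \sum_{T \in \cG} \Pr[T \subseteq A] \ge 1$, and therefore $q(\cF) \le p$.

Client will choose uniformly at random. This is a standard way of finding strategies for Client (see \cite{HKT}), and it was used by Dvo\v{r}\'ak \cite{Dvorak} to show that Waiter cannot win too quickly. Since we need to follow the play on parts of the board, we also permit smaller offers, in a manner similar to an argument of Dean presented in \cite{HKT}.

In a round of the \emph{random game} with parameter $b$ on a board $Y$, Waiter offers a non-empty set $B$ of at most $b$ \emph{free} elements, that is, elements not offered before. Then at most one element of $B$ is \emph{picked}, each with probability exactly $1/b$. The game goes on until no element is free. A \emph{position} is a pair $(S, F)$ consisting of the picked and the free elements. For an increasing $\cF \subseteq 2^Y$, let $w_b(\cF; S, F)$ be the largest probability with which Waiter, starting from $(S,F)$, can make the final set of picked elements belong to $\cF$. This \emph{value} is increasing in $S$, and also in $F$, because additional free elements can be offered last. We write $w_b(\cF) = w_b(\cF; \emptyset, Y)$. A winning strategy in the $b$-Waiter-Client game also wins the random game with certainty, thus
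\begin{equation} \label{eq:random_client}
    w_b(\cF) < 1 \quad \text{implies} \quad b(\cF) < b.
\end{equation}

The first lemma says that Waiter gains nothing by mixing disjoint games.

\begin{lemma} \label{lemma:product}
Let $Y_1, \ldots, Y_k$ be disjoint subsets of the board, and let $\cF_j \subseteq 2^{Y_j}$ be increasing for each $j \in [k]$. Suppose the random game has reached a position $(S,F)$. However Waiter continues, the probability that the final set $S^*$ of picked elements satisfies $S^* \cap Y_j \in \cF_j$ for all $j \in [k]$ is at most
$$
    \prod_{j=1}^k w_b(\cF_j; S \cap Y_j, F \cap Y_j).
$$
\end{lemma}
\begin{proof}
At the end of the game the product is the indicator of the event in question, so it suffices to check that its expectation does not increase in a round. Let $v_j$ be the $j$-th factor before Waiter offers $B$, and set $B_j = B \cap Y_j$. After the round this factor equals some $u_j$ if no element of $B_j$ is picked, and $u_j + d_j(y)$ if $y \in B_j$ is picked, where $d_j(y) \ge 0$. Set $D_j = \frac1b \sum_{y \in B_j} d_j(y)$. The set $B_j$ is either empty or a legal offer in the game on $Y_j$, hence $u_j + D_j \le v_j$. As at most one element is picked, the expected product after the round is
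$$
    \prod_j u_j + \sum_j D_j \prod_{i \ne j} u_i \le \prod_j (u_j + D_j) \le \prod_j v_j. \qedhere
$$
\end{proof}

One consequence is that symmetry comes at no cost.

\begin{lemma} \label{lemma:graph}
Let $n$ be sufficiently large, and let $\cF$ be a non-trivial increasing $p$-spread property on at most $n / (10 \log n)$ elements with $w_b(\cF) \le 1/2$. Then there is a non-trivial increasing property $\cP$ of graphs on $n$ vertices with $q(\cP) \le p$ and $b(\cP) < b$.
\end{lemma}
\begin{proof}
Set $L = \lceil n \log_2 n \rceil$. There is room in $E(K_n)$ for $L$ disjoint copies of the ground set of $\cF$. Let $\cP_0$ consist of the graphs which satisfy $\cF$ in all $L$ copies, and let $\cP$ consist of the graphs isomorphic to a member of $\cP_0$. Taking independent $p$-spread members of $\cF$ in the $L$ copies shows that $\cP$ is $p$-spread. By Lemma \ref{lemma:product}, for any strategy of Waiter and any fixed permutation of the vertices, the final graph belongs to the permuted $\cP_0$ with probability at most $2^{-L}$. Therefore $w_b(\cP) \le n!/n^n < 1$, and \eqref{eq:random_client} applies.
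\end{proof}

Given $\cF \subseteq 2^X$ and an integer $t \ge 0$, let $\cF[t]$ denote the family of all subsets of $X \times [t]$ whose projection to $X$ belongs to $\cF$. We call $\{x\} \times [t]$ the \emph{class} of $x$. If $\cF$ is $p$-spread and $t \ge 1$ then $\cF[t]$ is $(p/t)$-spread, as can be seen by replacing each element of the random set with an independent uniform element of its class. If $\cF$ is non-trivial then $w_b(\cF[0]) = 0$.

The following theorem is the core of the paper. It turns a property $\cF'$ into a new one which is almost equally spread, and for which Waiter needs strictly larger classes.

\begin{theorem} \label{thm:step}
There is a constant $m_0$ such that the following holds. Let $m \ge m_0$ and $N \ge (256/p)^{4m}$ be integers, where $1/m \le p \le 1$, and let $\cF' \subseteq 2^{[m]}$ be a non-trivial increasing $p$-spread property. Then there is a non-trivial increasing $(1 + N^{-1/2})p$-spread property $\cF \subseteq 2^{[N]}$ such that, for all integers $b \ge 2$ and $0 \le t \le b/2$,
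$$
    w_b(\cF'[t']) \le 1/2 \quad \text{implies} \quad w_b(\cF[t]) \le 1/2,
$$
where $t' = \max\{0,\, t - \lceil pb/128 \rceil\}$.
\end{theorem}

We first derive the main results. In both derivations $\cF_0$ denotes the family of non-empty subsets of $[m]$. A uniformly random singleton shows that it is $(1/m)$-spread.

\begin{proof}[Proof of Theorem \ref{thm:unbiased}]
Let $m$ be the largest integer such that $N = (256m)^{4m}$ is at most $\sqrt n$, so that $m = \Theta(\log n / \log\log n)$. Apply Theorem \ref{thm:step} to $\cF_0$ with $p = 1/m$. For $b = 2$ and $t = 1$ we have $t' = 0$, thus we obtain a $(2/m)$-spread property $\cF$ on $N$ elements with $w_2(\cF) \le 1/2$. Lemma \ref{lemma:graph} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biased}]
Let $m = \lfloor (\log^* n) / 200 \rfloor$, which we may assume to be large. Starting from $N_0 = m$ and $p_0 = 1/m$, set
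$$
    N_{j+1} = (256m)^{4N_j} \qquad \text{and} \qquad p_{j+1} = \bigl(1 + N_{j+1}^{-1/2}\bigr) p_j.
$$
Since $N_j \ge 16^j$, we have $1/m \le p_j \le 2/m$ for every $j$. We can therefore apply Theorem \ref{thm:step} repeatedly, with $(N_j, p_j, N_{j+1})$ in place of $(m, p, N)$, and obtain from $\cF_0$ a $p_j$-spread property $\cF_j$ on $[N_j]$ for every $j \ge 1$. In each application $t' \le \max\{0, t - b/(128m)\}$. By induction on $j$,
$$
    w_b(\cF_j[t]) \le 1/2 \qquad \text{for every integer } 0 \le t \le \min\Bigl\{ \frac b2, \frac{jb}{128 m} \Bigr\}.
$$
Take $J = 64m$ and $t = \lfloor b/2 \rfloor \ge b/3$. Then $\cF = \cF_J[t]$ is $6/(mb)$-spread and $w_b(\cF) \le 1/2$.

It remains to bound the size of the ground set. From $N_{j+1} \le 2^{N_j^2} \le 2^{2^{N_j}}$ we get $\log^* N_J \le \log^* m + 2J \le 129 m$. By the choice of $m$ this implies $N_J \le \log n$. Hence $\cF$ has at most $b \log n \le n / \log^2 n$ elements in its ground set, and Lemma \ref{lemma:graph} gives the required graph property.
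\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
The assumptions imply $1/p \le m \le \log N$. By taking $m_0$ large we may assume that $N$ is large, and all asymptotic statements below are for $N \to \infty$, uniformly in the other parameters. Set
$$
    \delta = p/32, \quad r = \lceil 4 \log_2 N \rceil, \quad s = r \lceil \log_2 (1/\delta) \rceil, \quad M = \lceil (2/p)^s \rceil, \quad k = \lceil N^{3/4} \rceil.
$$
Note that $r < s \le \log^2 N$, $\log M \le \log^2 N$ and $km \le \delta N / 8$.

For each $i \in [M]$ choose an $s$-element set $K_i \subseteq [N]$ and an injection $\phi_i \colon [k] \times [m] \to [N]$, all independently and uniformly at random. We call $K_i$ the \emph{key} of $i$, and the $k$ disjoint sets $\phi_i(\{j\} \times [m])$ the \emph{blocks} of $i$. We claim that with high probability the following properties hold:
\begin{enumerate}[(P1)]
    \item \label{p1} $\frac 1M \sum_{i=1}^M p^{-|S \cap K_i|} \le (1 + N^{-1/2})^{|S|}$ for every $S \subseteq [N]$;
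    \item \label{p2} for every $W \subseteq [N]$ with $|W| \le 2 \delta N$, fewer than $N$ indices $i$ satisfy $|K_i \setminus W| \le r$;
    \item \label{p3} for every $R \subseteq [N]$ with $|R| \ge \delta N / 4$, fewer than $N$ indices $i$ have less than $\sqrt N / 2$ of their blocks contained in $R$.
\end{enumerate}

For \ref{p1} we may assume that $S$ is non-empty. Expanding $p^{-|S \cap K_i|}$ as a sum over the subsets of $S \cap K_i$ gives
$$
    \E\bigl[ p^{-|S \cap K_i|} \bigr] = \sum_{T \subseteq S} (1/p - 1)^{|T|} \Pr[T \subseteq K_i] \le \Bigl( 1 + \frac{s}{pN} \Bigr)^{|S|} =: \lambda.
$$
The variables $p^{s - |S \cap K_i|}$ are independent and take values in $[0,1]$, and the expectation of their sum is at most $M p^s \lambda$. As $M p^s \lambda \ge 2^s \ge N^4$, Chernoff's inequality shows that the sum exceeds $(1 + 1/N) M p^s \lambda$ with probability at most $e^{-N^2/3}$. Since $(1 + 1/N) \lambda \le (1 + N^{-1/2})^{|S|}$, a union bound over the $2^N$ sets $S$ gives \ref{p1}.

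For the other two properties we use a simple fact: if the probabilities of some independent events add up to at most $1/4$, then $N$ or more of them occur with probability at most $4^{-N}$. This is small enough for a union bound over all subsets of $[N]$. It thus suffices to show that, for a fixed $W$ or $R$, the expected number of indices counted in \ref{p2} or \ref{p3} is at most $1/4$. In the case of \ref{p2}, using $\delta^{-r} \le 2^s$, this expectation is at most
$$
    M \binom sr (2\delta)^{s-r} \le 2 (2/p)^s \cdot 2^s \cdot (2\delta)^s \cdot 2^s = 2^{1-s}.
$$
In the case of \ref{p3}, reveal the values of $\phi_i$ one by one, block after block. Whatever the previous values are, the next one lies in $R$ with probability at least $(|R| - km)/N \ge \delta/8 = p/256$. Each block therefore lies in $R$ with conditional probability at least $(p/256)^m \ge N^{-1/4}$, and the number of such blocks stochastically dominates a binomial variable with mean $k N^{-1/4} \ge \sqrt N$. By Chernoff's inequality, the expected number of indices counted in \ref{p3} is at most $M e^{-\sqrt N / 8} = o(1)$. This proves the claim, and we fix keys and blocks which satisfy \ref{p1}--\ref{p3}.

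We can now define the property. A set $A \subseteq [N]$ \emph{satisfies} the $j$-th block of $i$ if
$$
    \{ y \in [m] \colon \phi_i(j,y) \in A \} \in \cF'.
$$
Let $\cF$ be the family of all $A \subseteq [N]$ for which there is an index $i$ such that $A$ contains $K_i$ and satisfies all $k$ blocks of $i$. This family is increasing and non-trivial.

To see that $\cF$ is spread, choose $i \in [M]$ uniformly at random and, independently, take $k$ independent $p$-spread random members $A_1, \ldots, A_k$ of $\cF'$. The set $A = K_i \cup \bigcup_{j} \phi_i(\{j\} \times A_j)$ belongs to $\cF$. The blocks of $i$ are disjoint, so conditioned on $i$ we have $S \subseteq A$ with probability at most $p^{|S \setminus K_i|}$. By \ref{p1},
$$
    \Pr[S \subseteq A] \le p^{|S|} \cdot \frac 1M \sum_{i=1}^M p^{-|S \cap K_i|} \le \bigl( (1 + N^{-1/2}) p \bigr)^{|S|}.
$$

We turn to the game. The case $t = 0$ is trivial, so let $1 \le t \le b/2$, suppose that $w_b(\cF'[t']) \le 1/2$, and fix a strategy of Waiter in the random game on $[N] \times [t]$. Let $W_u$ be the set of all $x \in [N]$ whose class contains an element picked in the first $u$ rounds, and let $W^*$ be the corresponding set at the end of the game. We have to show that $\Pr[W^* \in \cF] \le 1/2$.

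Let $\tau$ be the first round by the end of which at least $\delta b N$ elements have been offered, or the last round if the board is smaller than that. Denote by $O$ and $Z$ the number of elements offered and picked, respectively, in the first $\tau$ rounds. Then $O/b \le \delta N + 1$. A round with offer $B$ produces a pick with conditional probability $|B|/b$, hence $Z - O/b$ is the value of a stopped martingale and
$$
    \E\bigl[ (Z - O/b)^2 \bigr] \le \E[O/b] \le \delta N + 1.
$$
As $\delta N \to \infty$, Chebyshev's inequality shows that the event $\cE = \{ Z \le 5 \delta N / 4 \}$ has probability $1 - o(1)$.

Let $R$ be the set of all $x \in [N] \setminus W_\tau$ whose class has at most $t'$ free elements after round $\tau$. We show that
\begin{equation} \label{eq:R}
    \cE \quad \text{implies} \quad |R| \ge \delta N / 4.
\end{equation}
If no element is free after round $\tau$ then $|R| \ge N - Z$, which is more than enough. Otherwise $O \ge \delta b N$. The classes from which fewer than $\delta b / 4$ elements were offered contribute at most $\delta b N / 4$ to $O$, and any other class contributes at most $t \le b/2$. Thus there are at least $3 \delta N / 2$ classes from which at least $\delta b / 4 = pb/128$ elements were offered. Each of them has at most $t'$ free elements, and at most $Z \le 5 \delta N / 4$ of them contain a picked element. This proves \eqref{eq:R}.

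Next we single out the indices which look promising for Waiter. At the end of a round $u \le \tau$, we \emph{mark} every index $i$ which is not yet marked and satisfies one of the following:
\begin{enumerate}[(a)]
    \item $|W_u| \le 2 \delta N$ and $|K_i \setminus W_u| \le r$;
    \item $u = \tau$, the event $\cE$ holds, and less than $\sqrt N / 2$ blocks of $i$ are contained in $R$.
\end{enumerate}
The sets $W_u$ are nested, so \ref{p2}, applied to the last of them with $u \le \tau$ and $|W_u| \le 2\delta N$, shows that fewer than $N$ indices are marked because of (a). By \eqref{eq:R} and \ref{p3}, the same is true for (b). Thus at most $2N$ indices are marked in any play.

Suppose that $i$ is marked in round $u$. In both cases $|W_{u-1}| \le |W_u| \le 2 \delta N$. As $i$ was not marked earlier and $|K_i| > r$, we have $|K_i \setminus W_{u-1}| > r$. A round adds at most one element to this set, and so $|K_i \setminus W_u| \ge r$. A class with no picked element receives one later with probability at most $t/b \le 1/2$. Applying Lemma \ref{lemma:product} to $r$ such classes, we see that $K_i \subseteq W^*$ with probability at most $2^{-r}$, conditioned on the play up to the moment $i$ is marked. Consequently,
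\begin{equation} \label{eq:marked}
    \Pr[K_i \subseteq W^* \text{ for some marked } i] \le 2^{-r} \sum_{i=1}^M \Pr[i \text{ is marked}] \le 2N \cdot 2^{-r} = o(1).
\end{equation}

Finally, condition on any play of the first $\tau$ rounds for which $\cE$ holds. This determines $R$ and the marked indices. An unmarked index $i$ has at least $\sqrt N / 2$ blocks contained in $R$. In the classes of such a block nothing has been picked, and each of these classes has at most $t'$ free elements. The game of satisfying this block therefore has value at most $w_b(\cF'[t']) \le 1/2$. The blocks of $i$ are disjoint, so by Lemma \ref{lemma:product} the set $W^*$ satisfies all of them with conditional probability at most $2^{-\sqrt N / 2}$. Summing over $i$ gives
\begin{equation} \label{eq:unmarked}
    \Pr[\cE \text{ holds and } W^* \text{ satisfies all blocks of some unmarked } i] \le M 2^{-\sqrt N / 2} = o(1).
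\end{equation}
If $W^* \in \cF$, then either $\cE$ fails or one of the events in \eqref{eq:marked} and \eqref{eq:unmarked} occurs. Hence $\Pr[W^* \in \cF] = o(1)$, which completes the proof.
\end{proof}

\section{Concluding remarks} \label{sec:concluding}

Our upper bounds on $q(\cP)$ come from spread distributions, so they also hold for Talagrand's fractional expectation threshold \cite{Talagrand}, and the fractional version of Conjecture \ref{conj:main} is false as well. The construction shows what such distributions overlook. A spread random set can choose its key before anything else has happened, whereas Waiter has to spend a part of the board in order to find out which key he is going to get. The difficulty lies in the order of the decisions and not in Client's skill: by the proof of Lemma \ref{lemma:graph}, a Client who chooses uniformly at random wins with probability at least $1 - n!/n^n$.

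The restriction on $b$ in Theorem \ref{thm:biased} is there only to obtain a graph property. Without Lemma \ref{lemma:graph}, the same proof gives the following. For every $K$ there is $C$ such that, for every $b \ge 2$, some non-trivial increasing property $\cF$ on at most $Cb$ elements has $b(\cF) < b$ and $q(\cF) \le 1/(Kb)$. Thus the conjecture fails even when $1/q(\cF)$ is linear in the size of the board.

Two quantitative questions remain. By \eqref{eq:window} and Theorem \ref{thm:unbiased}, the largest possible value of $1/(b(\cF) q(\cF))$ on a board of size $N$ has order between $\log N / \log\log N$ and $\log N$. The factor $\log\log N$ appears because our keys only force Waiter to discard a $\Theta(p)$-fraction of the board, so that a block of size $1/p$ is lost with probability $p^{\Theta(1/p)}$ rather than $e^{-\Theta(1/p)}$. We do not know which end is correct. When $q(\cF)$ is polynomially small in $N$, the bounds are much further apart, namely $\log^* N$ and $\log N$.

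Lastly, the properties constructed here have many non-isomorphic minimal members. It would be interesting to know whether Conjecture \ref{conj:main} holds for the property of containing a single graph $H$, which may depend on $n$, with a constant $\alpha$ that does not depend on $H$. For each fixed $H$ the threshold bias has order $1/q$ by \cite{BHL,N23}, and Theorem \ref{thm:N} settles every $H$ whose threshold is within an absolute constant factor of its expectation threshold.

\end{document}
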